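# Global bounds for the critical periods of power-like and reversible quadratic centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact number of critical periodic orbits of $\ddot x=x^q-x^p$ for all real $p>q$. Apart from three isochronous centers, it is zero or one. We also prove Chicone's conjectured bound of two critical periodic orbits for Loud's centers when $F\ge 3/2$, and when $D\le-1$ and $F>5/4$. Both results hold on the whole period annulus. The proofs write the derivative of the period as a generalized Stieltjes transform and count the sign changes of its density.

## 1. Introduction

Let $T(h)$, $0<h<h_0$, be the period function of a nondegenerate analytic center, parametrized by the energy. It extends analytically to $h=0$. The isolated zeros of $T'$ in $(0,h_0)$ correspond to the *critical periodic orbits*.

In a family of centers, the *criticality at the outer boundary* at a parameter $\mu_0$ is the largest number of critical orbits that can tend to the outer boundary of the period annulus as $\mu\to\mu_0$ [1, Definition 1.1].

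### The power-like family

Consider the center at $x=1$ of
$$\ddot x=x^q-x^p,\qquad x>0,\qquad (q,p)\in\Lambda=\{p>q\}.\tag{1}$$
Put
$$\Delta=2p^2+2q^2+7pq-p-q-1,$$
$$\Lambda_-=\{(q,p)\in\Lambda:\ q<0,\ p>\min(1,-1-2q)\},\qquad \Lambda_+=\Lambda\setminus\overline{\Lambda_-}.$$
The common boundary of $\Lambda_-$ and $\Lambda_+$ in $\Lambda$ is
$$\Gamma_B=\Lambda\cap\big(\{q=0\}\cup\{p=1,\ q\le-1\}\cup\{p+2q+1=0,\ q\ge-1\}\big).$$

**Known results.** Miyamoto and Yagasaki proved monotonicity for $q=1$ and integer $p$, and Yagasaki extended this to real $p>1$ (see [2]). Mañosas, Rojas and Villadelprat [2] found regions of monotonicity and studied bifurcations from the center and from the three isochronous centers. They also proposed a conjectural global bifurcation diagram.

The papers [3–5] and Rojas [1, Theorem A] show that the criticality at the outer boundary is one on $\Gamma_B$ and zero off it. They leave out the line $q=-1$ and finitely many points. These criticality results do not bound the number of critical orbits in the whole annulus.

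**Theorem 1.** *The center of (1) is isochronous exactly for $(q,p)=(-3,1),(-\frac12,0),(0,1)$. For every other parameter, $T'$ has at most one zero in $[0,h_0)$, counted with multiplicity. Its behaviour on $(0,h_0)$ is as follows.*

| | $\Delta<0$ | $\Delta=0$ | $\Delta>0$ |
|---|---|---|---|
| $\Lambda_-$ | $T'<0$ | $T'<0$ | one critical orbit, a maximum |
| $\Gamma_B$ | $T'<0$ | isochronous | $T'>0$ |
| $\Lambda_+$ | one critical orbit, a minimum | $T'>0$ | $T'>0$ |

*In particular, the criticality at the outer boundary is one on $\Gamma_B$ and zero off $\Gamma_B$, with no exceptions.*

This determines the global bifurcation diagram and contains [1, Theorem A].

### Loud's family

Consider the center at the origin of
$$\dot X=-Y+XY,\qquad \dot Y=X+DX^2+FY^2.\tag{2}$$
Chicone conjectured that it has at most two critical periodic orbits (see [6]). By the recent work of Liu and Long [7], this is the only unresolved case of his conjecture on quadratic centers.

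**Known results.** Global bounds are known on regions where the period is monotone, as in [8], and on some one-parameter subfamilies, as in [9]. Chicone and Jacobs [10] settled the bifurcations from the center.

At the outer boundary, [1, Theorem B] has been superseded by Marín and Villadelprat [6, Theorem A]. They determine the criticality outside the segments $\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$. In particular, they show that it is two at $(-2,2)$. They also prove that it is at least one on $\{0\}\times[\frac14,2]$, and conjecture that it equals one on $\{0\}\times(0,2]$.

**Theorem 2.** *Suppose that $F\ge\frac32$, or that $D\le-1$ and $F>\frac54$. Exclude the isochronous center $(D,F)=(-\frac12,2)$. Then the center of (2) has at most two critical periodic orbits, counted with multiplicity. It has at most one if, in addition, $D\ge-1$ or $\frac43\le F\le2$.*

The bound two is attained near $(-2,2)$, by the result just quoted. Together with the lower bound in [6], Theorem 2 also shows that the criticality is exactly one on $\{0\}\times(\frac32,2]$. This is part of the conjecture in [6]. We do not prove Chicone's conjecture outside the stated region.

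### Method

Counting zeros of period integrals through their complex continuation is an idea of Petrov [11]. Here no Picard–Fuchs equation is needed. We combine a conformal map with the classical variation-diminishing property of the Stieltjes kernel [12]. Uniqueness of critical periods was recently proved for other two-parameter families in [13, 14].

## 2. An integral formula

Let $\Sigma=\{y=te^{i\phi}:t\ge0,\ 0\le\phi<2\pi\}$, viewed as a sector of the Riemann surface of the logarithm together with its vertex. Let $W$ be one of the following:

- a finite real linear combination of positive powers of $y$, with largest exponent $N$;
- the function $-y\log y$, with $N=1$.

In both cases
$$yW'(y)/W(y)\to N\quad\text{uniformly as }y\to\infty\text{ in }\Sigma.\tag{3}$$

Let $y_0>0$ be a nondegenerate local maximum of $W$, and put $w_0=W(y_0)$. Let $(w_*,w_0)$ be the largest interval on which the roots $y_-(w)<y_0<y_+(w)$ of $W=w$ issuing from $y_0$ stay positive and simple. For $c\in\mathbb R$ define
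$$P_c(w)=\int_{y_-(w)}^{y_+(w)}\frac{y^{c-1}\,dy}{\sqrt{W-w}},\qquad J_c(w)=-P_c'(w).$$
Integrating over a loop around $[y_-,y_+]$, with the appropriate branch, gives
$$P_c=\frac12\oint\frac{y^{c-1}dy}{(W-w)^{1/2}},\qquad J_c=-\frac14\oint\frac{y^{c-1}dy}{(W-w)^{3/2}}.\tag{4}$$
Hence both functions are analytic on $(w_*,w_0]$, and $P_c>0$ there.

**Proposition 3.** *Suppose that $y_1,y_2:(-\infty,w_0]\to\Sigma$ are continuous paths such that:*

1. *$W(y_j(v))=v$, and $y_1(v)\ne y_2(v)$ for $v<w_0$;*
2. *$y_1=y_+$ and $y_2=y_-$ on $(w_*,w_0)$;*
3. *$\arg y_2(v)-\arg y_1(v)\to2\pi/N$ as $v\to-\infty$.*

*Then, for $0<c<3N/2$ and $w_*<w\le w_0$,*
$$J_c(w)=\frac3{4c}\int_{-\infty}^{w_*}\frac{\rho(v)\,dv}{(w-v)^{5/2}},\qquad \rho=\operatorname{Im}\,(y_1^c+y_2^c).\tag{5}$$

*Proof.* **A conformal map.** By (3), each path crosses every large circle $|y|=R$ exactly once. The two truncated paths and the circular arc between them bound a Jordan domain $\Omega_R$.

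Along this arc, the increment of $\arg W$ is $2\pi+o(1)$. It is also a multiple of $2\pi$, so it equals $2\pi$. The rest of $\partial\Omega_R$ is mapped into $S=(-\infty,w_0]$. By the argument principle, each $w\notin S$ has exactly one preimage in $\Omega=\bigcup_R\Omega_R$.

No point of $\Omega$ is mapped to a point $v\in S$. Otherwise, by the open mapping theorem, some $w\notin S$ close to $v$ would have one preimage near that point and another near $y_1(v)\in\partial\Omega$. Thus $W|_\Omega$ has a holomorphic inverse $\Psi:\mathbb C\setminus S\to\Omega$.

As $w\to v\in S$ from above, the cluster set of $\Psi(w)$ is a connected subset of $\{y_1(v),y_2(v)\}$. Hence $\Psi$ extends continuously to the upper side of $S$. By connectedness, its boundary values coincide with one of the two paths. Since $W'(y_-)>0$, that path is $y_2$. Similarly, the boundary values from below are $y_1$.

**Cauchy's theorem.** The function
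$$\ell(v)=\frac1c\Big(\overline{\Psi(\bar v)^c}-\Psi(v)^c\Big)$$
is holomorphic in the upper half-plane and continuous on its closure. It is purely imaginary on $[w_0,\infty)$, and it equals $(\overline{y_1^c}-y_2^c)/c$ on $S$. By (3), $\ell(v)=O(|v|^\sigma)$ at infinity for some $\sigma<3/2$.

For $w_*<w<w_0$, Fubini's theorem gives
$$A(w):=2\int_{y_-}^{y_+}y^{c-1}\sqrt{W-w}\,dy=\int_w^{w_0}\frac{\ell(v)\,dv}{\sqrt{v-w}}.$$
Moreover $A''=J_c$. Integrate $\ell(v)(v-w)^{-1/2}$ around a large upper half-disc, with circular part $C_R$, and take real parts:
$$A(w)=\frac1c\int_{-R}^{w_*}\frac{\rho(v)\,dv}{\sqrt{w-v}}-\operatorname{Re}\int_{C_R}\frac{\ell(v)\,dv}{\sqrt{v-w}}.$$
After two differentiations in $w$, the last term is $O(R^{\sigma-3/2})$. Letting $R\to\infty$ proves (5). The case $w=w_0$ follows by continuity. ∎

**Lemma 4** (classical). *If $\rho\not\equiv0$ changes sign at most $n$ times, then the integral in (5) has at most $n$ zeros in $(w_*,\infty)$, counted with multiplicity.*

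*Proof.* We use induction on $n$, for all exponents $\nu\ge5/2$ in place of $5/2$. The case $n=0$ is clear. If $\rho$ changes sign at $v_1$, then
$$\frac d{dw}\left[(w-v_1)^\nu\int\frac{\rho(v)\,dv}{(w-v)^\nu}\right]=\nu(w-v_1)^{\nu-1}\int\frac{(v_1-v)\rho(v)\,dv}{(w-v)^{\nu+1}}.\tag{6}$$
The new density has one sign change fewer. Rolle's theorem completes the induction. ∎

## 3. A model family

For $0<\varepsilon\le1$ let $W=W_\varepsilon(y)=y(1-y^\varepsilon)/\varepsilon$, and let $W_0(y)=-y\log y$. Then $N=1+\varepsilon$ and $w_*=0$, and $y_0$ is the only critical point in $\Sigma\setminus\{0\}$. Put
$$c_*=(3+\varepsilon)/2.$$

We need three recurrences. In the identity $\oint d\big(y^{c-1}(W-w)^{-1/2}\big)=0$, substitute in turn
$$yW'=(1+\varepsilon)W-y,\qquad \varepsilon W'=1-(1+\varepsilon)y^\varepsilon,\qquad W_0'=-1-\log y.$$
By (4), this gives
$$J_c=(1+\varepsilon)wJ_{c-1}+(c-c_*)P_{c-1},\tag{7}$$
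$$(1+\varepsilon)J_{c+\varepsilon}=J_c+\varepsilon(c-1)P_{c-1},\tag{8}$$
$$\partial_c(e^cJ_c)=e^c(c-1)P_{c-1}\qquad(\varepsilon=0).\tag{9}$$

**Proposition 5.** *Let $0\le\varepsilon\le1$ and $c\in\mathbb R$. If $\varepsilon=1$ and $c\in\{1,2\}$, then $J_c\equiv0$. In all other cases:*

*(a) $J_c$ has at most one zero in $(0,w_0]$, counted with multiplicity.*

*(b) For small $w>0$, $J_c(w)<0$ if $1<c<c_*$, and $J_c(w)>0$ if $c\notin[1,c_*]$.*

*(c) If $c\in\{1,c_*\}$, then $J_c$ has no zero in $(0,w_0]$.*

*Proof.* **Step 1: the paths.** Let $y_1(v)\ge y_0$ be the real root of $W=v$. Let $y_2$ run along the real axis from $y_0$ to $0$. If $\varepsilon=1$, continue it along the negative axis. If $\varepsilon<1$, continue it along the curve
$$t^\varepsilon=\frac{\sin\phi}{\sin(1+\varepsilon)\phi}\quad(\varepsilon>0),\qquad \log t=-\phi\cot\phi\quad(\varepsilon=0),\qquad \pi<\phi<\frac{2\pi}{1+\varepsilon}.$$
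This curve goes from $0$ to $\infty$. On it $W$ is real and has no critical point, so $W$ decreases from $0$ to $-\infty$. Proposition 3 therefore applies for $0<c<\frac32(1+\varepsilon)$, with
$$\rho=t^c\sin c\phi.$$

**Step 2: the range $0<c<\frac32(1+\varepsilon)$.** If $\varepsilon=1$, then $J_c$ has the sign of $\sin c\pi$ throughout. This gives all the claims for $0<c<3$.

Let $\varepsilon<1$. As $v$ decreases, $c\phi$ increases through the interval
$$\big(c\pi,\ 2c\pi/(1+\varepsilon)\big)\subset(0,3\pi).$$
This interval contains $\pi$ only if $c<1$, and it contains $2\pi$ only if $c>1+\varepsilon$. Thus $\rho$ changes sign at most once, and Lemma 4 gives (a).

The same description shows that $J_1<0$, and that $J_c>0$ for $0<c\le(1+\varepsilon)/2$. By (7),
$$J_{c_*}=(1+\varepsilon)wJ_{(1+\varepsilon)/2}>0.$$
This proves (c), including the case $\varepsilon=0$.

We turn to (b). As $v\to0^-$ we have $\phi\to\pi$. Also $t\sim\varepsilon|v|$ if $\varepsilon>0$, and $t\sim|v|/\big|\log|v|\big|$ if $\varepsilon=0$. Therefore, for $c\le3/2$ in the present range and $c\ne1$, the integral (5) diverges as $w\to0^+$, with the sign of $\sin c\pi$. This is the sign claimed in (b).

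If $c>3/2$, then $\varepsilon>0$. Apply (5) to $J_{c-1}$. Its density is $O(|v|^{c-1})$ near $0$, and $w(w-v)^{-5/2}\le|v|^{-3/2}$. Dominated convergence gives $wJ_{c-1}(w)\to0$. Fatou's lemma gives $\liminf_{w\to0}P_{c-1}>0$. Now (7) proves (b).

Suppose finally that $c_*<c<\frac32(1+\varepsilon)$. Then $c>1+\varepsilon$. Hence either $\rho>0$, or $(v_1-v)\rho(v)\ge0$ for some $v_1<0$. In the second case, (6) shows that $(w-v_1)^{5/2}J_c$ is increasing, and it is positive near $0$ by (b). In both cases $J_c>0$ on $(0,w_0]$.

**Step 3: the remaining values of $c$.** Let $\varepsilon>0$, and note that $\frac32(1+\varepsilon)=c_*+\varepsilon$. By Step 2, $J_c\ge0$ for $c\in(0,\varepsilon]$ and for $c\in[c_*,c_*+\varepsilon)$. Iterate (8) downwards from the first interval and upwards from the second. This gives $J_c>0$ for all $c\le0$ and all $c\ge c_*+\varepsilon$.

For $\varepsilon=0$ we know that $J_{1/2}>0$ and $J_{3/2}>0$. By (9), $J_c>0$ for all $c\le\frac12$ and all $c\ge\frac32$. ∎

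## 4. Proof of Theorem 1

Let $V(x)=\int_1^x(u^p-u^q)\,du$, $a=q+1$ and $b=p+1$. Then
$$T'(h)=-\frac{\sqrt2}4\oint\frac{dx}{(h-V)^{3/2}}.$$
List $0,a,b$, with repetitions, as a monotone sequence $\alpha,\gamma,\beta$. Choose its direction so that $|\gamma-\alpha|\ge|\beta-\gamma|$. Set
$$k=\gamma-\alpha\ne0,\qquad \varepsilon=\frac{\beta-\gamma}{k}\in[0,1],\qquad c=\frac{2-3\alpha}{2k}.$$

We claim that
$$h-V(x)=Kx^\alpha\big(W_\varepsilon(\lambda x^k)-w\big),\tag{10}$$
where $K,\lambda,w$ are positive analytic functions of $h$, and $h\mapsto w$ is a decreasing diffeomorphism from $[0,h_0)$ onto $(0,w_0]$.

*Case $ab=0$.* Here $h_0=\infty$ and $\varepsilon=0$. Direct substitution verifies the claim with $\lambda=w=e^{-1-|k|h}$ and $K=1/(|k|w)$.

*Case $ab\neq0$.* With $E=h-1/a+1/b$, we have
$$h-V=E+\frac{x^a}a-\frac{x^b}b=-C_1x^\alpha+C_2x^\gamma-C_3x^\beta.$$
If $ab>0$, then $E<0$ and $E\uparrow0$ as $h\uparrow h_0$. If $ab<0$, then $E>0$ and $E\uparrow\infty$. In both cases all $C_j$ are positive. Formula (10) holds with
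$$\lambda=(C_3/C_2)^{1/\varepsilon},\qquad K=\varepsilon C_2/\lambda,\qquad w=\varepsilon^{-1}C_1\,C_2^{-1-1/\varepsilon}\,C_3^{1/\varepsilon}.$$
Thus $w$ is a constant multiple of a power of $|E|$. The exponent is positive if $ab>0$ and negative if $ab<0$. So $dw/dh<0$, and $w\to0$ as $h\to h_0$. At $h=0$ the left side of (10) has a double root, so $w=w_0$. This proves the claim.

The substitution $y=\lambda x^k$ now gives
$$T'(h)=\sqrt2\,|k|^{-1}K^{-3/2}\lambda^{-c}\,J_c(w).\tag{11}$$
Furthermore,
$$c-1=\frac{2-2\gamma-\alpha}{2k},\qquad c-c_*=\frac{2-2\gamma-\beta}{2k}.$$
So $1<c<c_*$ exactly when $2-2\gamma$ lies strictly between $\alpha$ and $\beta$. There are three cases:

- If $q\ge-1$, then $\gamma=a$, and the condition is $0<-2q<p+1$.
- If $q<-1\le p$, then $\gamma=0$, and the condition is $p>1$.
- If $p<-1$, then $2-2\gamma>0\ge\alpha,\beta$, and the condition fails.

Hence $\Lambda_-$, $\Gamma_B$ and $\Lambda_+$ correspond to $1<c<c_*$, to $c\in\{1,c_*\}$ and to $c\notin[1,c_*]$, respectively. The points of $\Gamma_B$ with $\varepsilon=1$ are $(-3,1)$, $(-\frac12,0)$ and $(0,1)$.

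By (11) and Proposition 5, these three centers are isochronous. For all other parameters, $T'$ has at most one zero in $[0,h_0)$, counted with multiplicity. It has none if the parameter lies on $\Gamma_B$. On $\Lambda_\pm$ we have $\pm T'>0$ near $h_0$.

By the classical formula for the first period constant, $T'(0)$ is a positive multiple of
$$5V'''(1)^2-3V''(1)V''''(1)=(p-q)^2\Delta.$$
Comparing the signs at the two ends gives the table. When $\Delta=0$ off $\Gamma_B$, the single permitted zero is $h=0$.

It remains to compute the criticality, which is now at most one everywhere.

At a point of $\Lambda_\pm$, choose $h_1$ with $\pm T'(h_1)>0$. For nearby parameters, $T'$ has this same sign at $h_1$ and near $h_0$. The number of zeros in $(h_1,h_0)$ is therefore even, hence zero. So the criticality is zero.

At a non-isochronous point of $\Gamma_B$, the table gives a critical orbit for nearby parameters on one side of $\Gamma_B$. This orbit must tend to the outer boundary, because the limiting $T'$ has no zero in $[0,h_0)$. For the three isochronous points we use the known fact that the criticality is at least one on $\Gamma_B$ ([3]; see also [1, §1]). ∎

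## 5. Proof of Theorem 2

Put $m=2F-1$ and $y=1/(1-X)$. Differentiation shows that the solutions of (2) satisfy $\frac12y^{2F-2}\dot y^2=W(y)-w$, where $w$ is constant and
$$W=-\frac{D}{m-1}y^{m-1}+\frac{2D+1}{m}y^m-\frac{D+1}{m+1}y^{m+1},$$
$$W'=y^{m-2}(1-y)\big((D+1)y-D\big).$$
The center is at $y_0=1$. With $h=W(1)-w$ we have $T'(h)=\sqrt2J_F(w)$.

If $D=0$ or $D=-1$, the substitution $x=y^F$ and a constant rescaling of time give (1). The exponents $(q,p)$ are $(1-\frac1F,1)$ and $(1-\frac2F,1-\frac1F)$, respectively. Neither is isochronous for $F>1$, so Theorem 1 gives at most one critical orbit.

In all other cases $N=m+1=2F$, and we apply Proposition 3 with $c=F$. We may rescale $y$ and $W$ by positive constants.

### 5.1. The case $-1<D<0$, $F\ge\frac32$

After rescaling, $W=y^m(y^{-1}+2\xi-y)$, where $\xi$ has the sign of $2D+1$. Here $w_*=0$, and $W$ has no critical point in the upper half-plane. Take $y_1$ real, and let $y_2$ first run along the real axis to $0$.

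Suppose that $m>2$. In the upper half-plane, $y^{-1}+2\xi-y$ has negative imaginary part. So $W$ has a continuous argument $\Theta$ there, with $m\phi-\pi<\Theta<m\phi$.

For small $v<0$ there is a small root $y_2(v)$ of $W=v$ with $\phi\approx\pi/(m-1)$ and $\Theta=\pi$. Under continuation in $v$ the equality $\Theta=\pi$ persists, so the root stays in the sector $\pi/m<\phi<2\pi/m<\pi$. It therefore continues to all $v<0$. At infinity $\Theta=(m+1)\phi-\pi+o(1)$, so $\phi\to2\pi/N$.

If $m=2$, continue $y_2$ along the negative axis to the negative critical point. Then follow the upper half of the left branch of the hyperbola
$$(\operatorname{Im}y)^2=3(\operatorname{Re}y)^2-4\xi\operatorname{Re}y-1.$$
On this branch $W$ is real and decreases to $-\infty$, and $\phi\to2\pi/3=2\pi/N$.

In both cases $\rho=t^F\sin F\phi$, with $0<F\phi\le2\pi F/m\le3\pi/2$. Thus $\rho$ vanishes only where $y_2$ meets the ray $\phi=\pi/F$. On that ray,
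$$\operatorname{Im}W=-2t^{m-1}\sin\phi\,(\cos\phi+\xi t).$$
This has at most one positive zero unless $\xi=\cos\phi=0$, that is, unless $(D,F)=(-\frac12,2)$. Lemma 4 gives at most one critical orbit.

### 5.2. Level arcs when $D(D+1)>0$

After rescaling, $W=U$ if $D<-1$ and $W=-U$ if $D>0$, where
$$U=y^m(y-2\xi+y^{-1}).$$
The critical points of $U$ are the roots of $(m+1)y^2-2m\xi y+m-1$. They are positive and distinct: a maximum $y_a$ and a minimum $y_b>y_a$. Hence
$$\xi>0,\qquad m^2(1-\xi^2)<1.\tag{12}$$

**Lemma 6.** *Let $n\in\{0,1,2,3\}$ and $m>\max(1,\frac{n+1}2)$. There is a smooth arc $L_n$ in the interior of $\Sigma$ with the following properties.*

- *It starts at $y_b$ if $n=0$, at $y_a$ if $n=1$, and at $0$ if $n\ge2$. It ends at $\infty$.*
- *Its argument moves monotonically from $\phi^-=\frac{\max(n-1,0)\pi}{m-1}$ to $\phi^+=\frac{(n+1)\pi}{m+1}$, strictly unless $m=n$.*
- *Along it, $U$ is real and tends strictly monotonically to $(-1)^{n+1}\infty$.*

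*Proof.* If $m=n$, take the negative axis. Otherwise let $\phi$ lie strictly between $\phi^-$ and $\phi^+$, and put
$$\psi=s(\pi-\phi),\qquad \omega=s(n\pi-m\phi),\qquad s=\operatorname{sgn}(m-n).$$
Then $|\omega|<\psi<\pi$. The equation $\operatorname{Im}U=0$ reads
$$t^2\sin(\psi+\omega)+2\xi t\sin\omega-\sin(\psi-\omega)=0.$$
Its reduced discriminant is $\delta=\sin^2\psi-(1-\xi^2)\sin^2\omega$.

By (12), to prove $\delta>0$ it suffices to show $|\sin\omega|\le m\sin\psi$. This is clear if $\psi\le\pi/2$. If $\psi>\pi/2$, put $\tau=m\phi$ when $s=1$, and $\tau=(n+1)\pi-m\phi$ when $s=-1$. Then $|\sin\omega|=|\sin\tau|$ and $0<\tau\le m(\pi-\psi)$. With $\tau'=\min(\tau,\pi/2)$, concavity gives
$$|\sin\tau|\le\sin\tau'\le m\sin(\tau'/m)\le m\sin\psi.$$

Define $L_n$ by the positive simple root
$$t=\frac{\sqrt\delta-\xi\sin\omega}{\sin(\psi+\omega)}\quad(\omega\le0),\qquad t=\frac{\sin(\psi-\omega)}{\sqrt\delta+\xi\sin\omega}\quad(\omega\ge0).$$
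The two expressions agree at $\omega=0$.

As $\phi\to\phi^+$ we have $\psi+\omega\to0$, so $t\to\infty$. For $n\ge2$, as $\phi\to\phi^-$ we have $\psi-\omega\to0$, so $t\to0$. For $n=0$ and $n=1$, the formulas give $t\to y_b$ and $t\to y_a$, respectively, as $\phi\to0$.

Finally, $U$ has no critical point on $L_n$, and $U\sim y^{m+1}$ at infinity. This gives the last property. ∎

Suppose that $D>0$, so that the center is $y_b$. Take $y_1$ real, and let $y_2$ follow the real axis to $y_a$ and then $L_1$. The hypotheses of Proposition 3 hold. On $L_1$ we have $0<F\phi<\pi$, so $\rho>0$ and there are no critical orbits.

### 5.3. The case $D<-1$, $F>\frac54$

Now $W=U$, the center is $y_a$, and $m>3/2$. Put $w_b=U(y_b)$, so that $w_*=\max(0,w_b)$.

Let $y_1$ follow the real axis to $y_b$ and then $L_0$. Let $y_2$ follow the real axis to $0$ and then $L_2$. These two arcs have disjoint ranges of arguments, with limits $\pi/N$ and $3\pi/N$. Proposition 3 applies with
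$$\rho=\eta_1+\eta_2,\qquad \eta_j=\operatorname{Im}y_j^F.$$

Write $x=y^F$ and $\theta=F\phi$. On $L_0$ we have $0<\theta<\pi/2$. Thus $\eta_1=0$ for $v\ge w_b$, and $\eta_1>0$ for $v<w_b$.

On $L_2$, the angle $\theta$ moves monotonically from $\frac{F\pi}{2F-2}\in(\frac\pi2,\frac{5\pi}2)$ to $\frac{3\pi}2$. Hence there is $v_0\le0$ such that $\eta_2\ge0$ for $v\ge v_0$, while $\pi<\theta<2\pi$ and $\eta_2<0$ for $v<v_0$. Moreover $v_0=0$ when $\frac43\le F\le2$.

**Lemma 7.** *On $v<\min(v_0,w_b)$, the density $\rho$ has the sign of a strictly increasing function of $r=-v$. One can take $\eta_1^2-\eta_2^2$ if $F\le2$, and $\rho$ itself if $F>2$.*

This lemma completes the proof of Theorem 2. If $v_0\le w_b$, it shows that $\rho\ge0$ everywhere. If $v_0>w_b$, then $\rho\ge0$ on $(v_0,0)$ and $\rho<0$ on $[w_b,v_0)$, and $\rho$ changes sign at most once to the left of $w_b$.

So there are at most two sign changes, and at most one when $v_0=0$. In every case $\rho\not\equiv0$, and Lemma 4 applies.

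*Proof of Lemma 7 for $\frac54<F\le2$.* We have $dU/dx=2xQ$, where
$$Q=\Big(1-\frac{y_a}y\Big)\Big(1-\frac{y_b}y\Big)=1-\frac{2m\xi}{(m+1)y}+\frac{m-1}{(m+1)y^2}.$$
Along either path $U=-r$, so
$$\frac{d\eta_j^2}{dr}=\frac{\sin\theta\,\operatorname{Im}(e^{i\theta}Q)}{|Q|^2}.\tag{13}$$
We show that (13) is less than $1$ for $j=2$ and greater than $1$ for $j=1$.

*The arc $L_2$.* Here $\phi\ge\pi/2$. If $\phi\le3\pi/2$, then $|Q|>1$. If $\phi>3\pi/2$, then $15\pi/8<\theta<2\pi$ and $\phi<8\pi/5$, so
$$|Q|\ge\sin^2\phi>\tfrac12>|\sin\theta|.$$
In both cases (13) is less than $1$.

*The arc $L_0$.* Fix $\phi\in(0,\frac\pi{m+1})$. We must show that $G(Q)<0$, where $G$ is the convex function
$$G(z)=|z|^2-\sin\theta\,\operatorname{Im}(e^{i\theta}z).$$
Since $U$ is real,
$$U\sin m\phi=-\operatorname{Im}(e^{-im\phi}U)=-t^m(t-t^{-1})\sin\phi.$$
As $U<0$, this gives $t>1$. The equation $\operatorname{Im}U=0$ also gives
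$$\frac{2\xi}t=\frac{\sin(m+1)\phi+t^{-2}\sin(m-1)\phi}{\sin m\phi}.$$
Substituting this into $Q$ yields the convex combination $Q=(1-t^{-2})Q_0+t^{-2}Q_1$, where
$$Q_0=1-\kappa e^{-i\phi},\qquad \kappa=\frac{m\sin(m+1)\phi}{(m+1)\sin m\phi},\qquad Q_1=\frac{ie^{-i\phi}\sin\phi}F.$$

It suffices to check $Q_0$ and $Q_1$. Put $\chi=\theta-\phi\in(0,\pi/2)$. Since $\sin\theta\cos\chi=\sin\phi+\cos\theta\sin\chi>\sin\phi$, we have
$$G(Q_1)=F^{-2}\sin\phi\,(\sin\phi-F\sin\theta\cos\chi)<0.$$
Expanding $G(Q_0)$ gives
$$G(Q_0)=(\kappa-\cos\phi)(\kappa-\cos\theta\cos\chi)-\cos\theta\sin\phi\sin\chi.$$
The function $u\mapsto(\sin u)/u$ decreases on $(0,\pi)$, and $F<m$. Hence
$$\kappa=\cos\theta\cdot\frac{m\sin F\phi}{F\sin m\phi}\ge\cos\theta.$$
The same monotonicity gives $(m-1)\sin(m+1)\phi\le(m+1)\sin(m-1)\phi$, which is equivalent to $\kappa\le\cos\phi$. Therefore $G(Q_0)<0$. ∎

*Proof of Lemma 7 for $F>2$.* Here $m>3$. Let $\Omega'$ be the region between the positive axis and $L_3$. Since $r>\max(0,-w_b)$, we have $U+r>0$ on $\partial\Omega'$.

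The opening of $\Omega'$ at infinity is $4\pi/N$. By the argument principle, $U+r$ has exactly two zeros in $\Omega'$. These zeros are $y_1(-r)$ and $y_2(-r)$, because the parts of $L_0$ and $L_2$ on which $U<0$ do not meet $\partial\Omega'$ and end inside $\Omega'$.

The residue of $dx/(U+r)$ at $y_j$ is $-d(y_j^F)/dr$. Since $|U|\sim|x|^2$, the arc at infinity contributes nothing. Taking real parts in the residue theorem gives
$$2\pi\frac{d\rho}{dr}=\int_0^\infty\frac{dx}{U+r}-\operatorname{Re}\int_{L_3}\frac{dx}{U+r}.$$

For $u>0$, let $M(u)$ be the length of $\{x>0:U\le u\}$. Let $x_3(u)$ be the value of $x$ at the point of $L_3$ where $U=u$. Apply Fubini's theorem to the first integral and integrate the second by parts:
$$2\pi\frac{d\rho}{dr}\ge\int_0^\infty\frac{M(u)-\operatorname{Re}x_3(u)}{(u+r)^2}\,du.\tag{14}$$

On $L_3$ we have $\frac{2\pi}{m-1}<\phi<\pi$, so $\sin(\phi/2)\ge\phi/\pi>1/m$. By (12),
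$$\xi(t+t^{-1})\ge2\xi>2-2m^{-2}>1+\cos\phi.$$
Consequently,
$$|y-2\xi+y^{-1}|^2-(t-2\xi+t^{-1})^2=4(1-\cos\phi)\big(\xi(t+t^{-1})-1-\cos\phi\big)>0.$$
Thus $U(|y|)\le|U(y)|=U(y)$ on $L_3$.

On the initial part of $L_3$ where $U\le u$, the modulus $|x|$ takes every value in $(0,|x_3(u)|]$. Hence $M(u)\ge|x_3(u)|$. Also $|x_3(u)|>\operatorname{Re}x_3(u)$, because $0<\theta<2\pi$ on $L_3$. So (14) gives $d\rho/dr>0$. This proves Lemma 7, and with it Theorem 2. ∎

## References

1. D. Rojas, *Asymptotic development of an integral operator and boundedness of the criticality of potential centers*, arXiv:1901.09350.
2. F. Mañosas, D. Rojas, J. Villadelprat, *Study of the period function of a two-parameter family of centers*, J. Math. Anal. Appl. 452 (2017).
3. F. Mañosas, D. Rojas, J. Villadelprat, *The criticality of centers of potential systems at the outer boundary*, J. Differential Equations 260 (2016).
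4. F. Mañosas, D. Rojas, J. Villadelprat, *Analytic tools to bound the criticality at the outer boundary of the period annulus*, J. Dynam. Differential Equations 30 (2018).
5. D. Rojas, *On the upper bound of the criticality of potential systems at the outer boundary using the Roussarie–Ecalle compensator*, arXiv:1712.08756.
6. D. Marín, J. Villadelprat, *The criticality of reversible quadratic centers at the outer boundary of its period annulus*, arXiv:2203.12966.
7. C. Liu, T. Long, *The period function of quadratic generalized Lotka–Volterra systems with complex invariant lines*, arXiv:2612.11835.
8. J. Villadelprat, *On the reversible quadratic centers with monotonic period function*, Proc. Amer. Math. Soc. 135 (2007).
9. Y. Zhao, *The period function for quadratic integrable systems with cubic orbits*, J. Math. Anal. Appl. 301 (2005).
10. C. Chicone, M. Jacobs, *Bifurcation of critical periods for plane vector fields*, Trans. Amer. Math. Soc. 312 (1989).
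11. G. S. Petrov, *Elliptic integrals and their nonoscillation*, Funct. Anal. Appl. 20 (1986).
12. S. Karlin, *Total Positivity*, Stanford University Press, 1968.
13. G. Tao, *The exact number of nonconstant positive solutions to the planar isotropic $L_p$ dual Minkowski problem*, arXiv:2609.39636.
14. M. García-Huidobro, R. Manásevich, J. Novoa, *The period function of $p$-Laplacian oscillators: monotonicity and a unique minimum*, arXiv:2612.02103.
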